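# Optimal Setpoint Range, Optimal Decay Rate, and Exact State Estimation for the One-Phase Stefan Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which setpoints of the one-phase Stefan problem can be reached while the liquid stays at or above the melting temperature, and how fast. It also gives feedback laws that attain both limits from the interface position alone. The setpoint threshold is set by the first moment of the initial enthalpy, and the best decay rate is $\pi^2\alpha/s_{\rm r}^2$. One explicit heat flux law attains this rate for every setpoint beyond the threshold. For large gains it is within an arbitrarily small delay of every admissible input, uniformly in time. If cooling is forbidden, the best rate is $\pi^2\alpha/(4s_{\rm r}^2)$, and the backstepping law of Koga, Diagne, and Krstic attains it. The temperature profile is recovered exactly by an integral of the interface position and the input over an arbitrarily short window. Output feedback therefore needs no velocity measurement, no bound on the initial temperature, and no additional restriction on the setpoint. Both Neumann and Dirichlet actuation are treated.

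## I. Introduction

*a) Background:* The one-phase Stefan problem couples a heat equation in a liquid layer $[0,s(t)]$ to an ODE for the melting front. The control task is to bring the front to a setpoint $s_{\rm r}$, and the temperature $T$ to the melting point $T_{\rm m}$, by acting at $x=0$. The model is valid only while $T\ge T_{\rm m}$, so the front cannot retreat and an overshoot cannot be repaired.

Enthalpy-based feedback with asymptotic convergence was developed in [2]. Koga, Diagne, and Krstic [1] proved exponential stability in the $\mathcal H_1$-norm by backstepping. With $\alpha$ the diffusivity, $\beta$ the Stefan coefficient, and $(T_0,s_0)$ the initial state, two lengths appear in their work:

$$s_{\rm E}=s_0+\frac\beta\alpha\int_0^{s_0}(T_0-T_{\rm m})\,dx,\qquad s_{\rm M}=\Big(s_0^2+\frac{2\beta}\alpha\int_0^{s_0}x\,(T_0-T_{\rm m})\,dx\Big)^{1/2}. \tag{1}$$

One has $s_{\rm M}<s_{\rm E}$ unless $T_0\equiv T_{\rm m}$. Their heat flux feedback is positive and requires $s_{\rm r}>s_{\rm E}$. The length $s_{\rm M}$ arises in their open-loop analysis of temperature actuation, but their feedback for that case needs a larger setpoint and a small gain. Their output feedback uses $\dot s$, a known bound on $T_0$, an initial estimate lying above $T_0$, a restricted observer gain, and a further enlarged setpoint.

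Later work treats sampled data [3], actuator dynamics with control barrier functions [4], event-triggered output feedback [5], and tracking with interface inertia [6]. These one-phase designs keep the heat flux nonnegative, and [5] retains the output-feedback hypotheses just listed. Observers are surveyed in [7]. Open-loop motion planning and local controllability to trajectories are studied in [8] and [9], and the ill-posed recovery of the initial temperature in [10]. We know of no earlier result that identifies the optimal decay rate, or that reaches the whole setpoint range by output feedback.

*b) Results and contributions:* The table compares [1] with the present results. Rates refer to the norm, not its square, and $s_{\rm r}>s_0$ throughout. In the last three rows the setpoint threshold and the rate are both optimal.

| Result | Setpoints | Proved rate, in units of $\alpha/s_{\rm r}^2$ | Information on the state |
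|---|---|---|---|
| [1, Thm. 1] | $s_{\rm r}>s_{\rm E}$ | at most $1/8$ | $T(\cdot,t)$ and $s$ |
| [1, Thm. 4] | a smaller range | at most $1/16$ | $s$, $\dot s$, a bound on $T_0$ |
| Heating only (Thms. 3, 5) | $s_{\rm r}\ge s_{\rm E}$ | $\pi^2/4$ | $s$ |
| Flux of either sign (Thms. 2, 5) | $s_{\rm r}>s_{\rm M}$ | $\pi^2$ | $s$ |
| Boundary temperature (Thm. 6) | $s_{\rm r}\ge s_{\rm M}$ | $\pi^2$ | $s$ |

The state feedback of Theorem 2 is also time-optimal up to an arbitrarily small delay, simultaneously for all interface levels.

Several tools are borrowed. The two conservation laws behind (1) are in [1]. Testing against a first eigenfunction to bound sign-constrained controls is used for the heat equation in [11]. The transformation in Section IV-D is that of Baiocchi and Duvaut [12]. The estimator follows the modulating function method, applied to linear parabolic equations on fixed domains in [13]. Its kernels are of the type constructed by Jones [14] and by Martin, Rosier, and Rouchon [15].

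*c) Organization:* Section II presents the model and Section III the limits of performance. State feedback, estimation, and output feedback are treated in Sections IV, V, and VI. Section VII covers Dirichlet actuation, Section VIII evaluates the bounds for zinc, and Section IX concludes. Well-posedness is proved in the Appendix.

*d) Notations:* Spatial integrals without limits are over $(0,s(t))$. We write $\|u\|^2=\int u^2dx$, $\|u\|_{\mathcal H_1}^2=\|u\|^2+\|u_x\|^2$, and $y_+=\max\{y,0\}$. Differential relations in time hold almost everywhere.

# Part I: Neumann Boundary Actuation

## II. Description of the Physical Process

### A. The model and its scaling

The liquid obeys $T_t=\alpha T_{xx}$, with $-kT_x(0,t)=q_{\rm c}(t)$, $T(s(t),t)=T_{\rm m}$, and $\dot s=-\beta T_x(s(t),t)$. The positive constants $\alpha,\beta,k$ are known, and the solid extends beyond $s_{\rm r}$. Measure length in units of $s_{\rm r}$ and time in units of $s_{\rm r}^2/\alpha$, and put

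$$u=\frac\beta\alpha(T-T_{\rm m}),\qquad q=\frac{\beta s_{\rm r}}{\alpha k}q_{\rm c}.$$

The setpoint becomes $1$, and the plant becomes

$$u_t=u_{xx},\qquad 0<x<s(t), \tag{2}$$

$$-u_x(0,t)=q(t),\qquad u(s(t),t)=0,\qquad \dot s(t)=-u_x(s(t),t). \tag{3}$$

We write $u_{\rm c}(t)=u(0,t)$ and extend $u$ by zero for $x>s(t)$.

**Assumption 1.** $0<s_0<1$, $u_0\in H^1(0,s_0)$, $u_0\ge0$, and $u_0(s_0)=0$.

This assumption is in force throughout. A *solution* has $s>0$ locally in $H^1$, and on each bounded time interval $I$ the function $(\xi,t)\mapsto u(s(t)\xi,t)$ belongs to

$$\mathbb E=H^1(I;L^2(0,1))\cap L^2(I;H^2(0,1))\subset C(\bar I;H^1(0,1)).$$

In particular $u$ is continuous, and $q\in L^4_{\rm loc}$ by the trace inequality. A solution is *valid* if $u\ge0$. In that case $\dot s\ge0$ by (3).

### B. Two basic properties

For every smooth $\psi(x,t)$, integration by parts gives

$$\frac d{dt}\int(1+u)\psi\,dx=\int(1+u)(\psi_t+\psi_{xx})\,dx+q\,\psi(0,t)+(1+u_{\rm c})\psi_x(0,t)-\psi_x(s,t). \tag{4}$$

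The velocity $\dot s$ does not appear, because the term from the moving endpoint cancels the flux through it.

**Lemma 1.** *Let $y$ have the regularity of a solution, with $y_t=y_{xx}$ and $y(s(t),t)\le0$. Suppose $y_x(0,t)\ge0$ whenever $y(0,t)>0$. Then $\int y_+dx$ is nonincreasing.*

*Proof.* If $\Psi$ is smooth, convex, and zero on $(-\infty,0]$, then

$$\frac d{dt}\int\Psi(y)\,dx=-\int\Psi''(y)y_x^2\,dx-\Psi'(y(0,t))\,y_x(0,t)\le0.$$

Let $\Psi$ tend to the positive part. ∎

## III. Control Problem Statement and Limits of Performance

### A. Problem statement

A solution on $[0,\infty)$ is *admissible* if it is valid, $s(t)\to1$, and $\|u\|\to0$. For $\theta\in[0,1]$ let $h_\theta(x)=\theta+(1-\theta)x$, and define

$$D_\theta(t)=\int_{s(t)}^1h_\theta\,dx-\int h_\theta u\,dx,\qquad B_\theta(t)=\theta q(t)+(1-\theta)u_{\rm c}(t). \tag{5}$$

Taking $\psi=h_\theta$ in (4) gives

$$\dot D_\theta=-B_\theta. \tag{6}$$

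The conditions $D_1(0)\ge0$ and $D_0(0)\ge0$ are $s_{\rm r}\ge s_{\rm E}$ and $s_{\rm r}\ge s_{\rm M}$, respectively. For $u\ge0$,

$$D_\theta=\theta D_1+(1-\theta)D_0,\qquad D_0\ge sD_1+\tfrac12(1-s)^2. \tag{7}$$

The constraint $B_\theta\ge0$ limits cooling. It forbids cooling when $\theta=1$, and it holds for every valid solution when $\theta=0$.

Let $\lambda_\theta=\mu_\theta^2$, where $\mu_\theta$ solves

$$\mu+\arctan\frac{\theta\mu}{1-\theta}=\pi\qquad(\arctan\infty=\pi/2). \tag{8}$$

Then $\lambda_\theta$ decreases continuously and strictly from $\lambda_0=\pi^2$ to $\lambda_1=\pi^2/4$. Since $\arctan z\le z$, we have $\lambda_\theta\ge\pi^2(1-\theta)^2$. The number $\lambda_\theta$ is the first eigenvalue of $-\partial_x^2$ on $(0,1)$ with $\theta w'(0)=(1-\theta)w(0)$ and $w(1)=0$. Thus, for $\theta>0$ and $w\in H^1(0,1)$ with $w(1)=0$,

$$\int_0^1w_x^2\,dx+\frac{1-\theta}\theta\,w(0)^2\ge\lambda_\theta\int_0^1w^2dx. \tag{9}$$

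### B. Restrictions on the setpoint and on the rate

**Theorem 1.** *Let $\theta\in[0,1]$. Every admissible solution with $B_\theta\ge0$ satisfies*

$$D_\theta(0)=\int_0^\infty B_\theta\,dt\ge0, \tag{10}$$

$$1-s(t)\ge P_0\,e^{-4/s_0^2}\,e^{-\lambda_\theta t},\qquad t\ge0, \tag{11}$$

*where $P_0>0$ depends only on $\theta$ and the initial state. In particular, no admissible solution exists if $D_0(0)<0$, and none converges at a rate above $\pi^2$.*

*Proof.* Drop the index $\theta$. Admissibility gives $s\le1$ and $D(t)\to0$. Hence (6) gives (10) and $D\ge0$.

Define $\nu=\nu(s)$ by $\nu s+\arctan\frac{\theta\nu}{1-\theta}=\pi$. It decreases in $s$ and $\nu(1)=\mu$, so $\nu s\le\mu$ for $s\le1$. Let

$$\phi(x,s)=\theta\cos\nu x+(1-\theta)\frac{\sin\nu x}\nu .$$

Then $\phi(s,s)=0$, and $0<\phi\le h$ for $0<x<s$. Since $z\cos z\le\sin z$ on $[0,\pi]$, the function $\phi$ is nonincreasing in $\nu$ there. Hence $\phi_s\ge0$.

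Put $m=\int u\phi\,dx$, $N=\int hu\,dx$, and $P=m+D$. Integrating by parts and using $\dot s\ge0$ gives $\dot m\ge B-\nu^2m$. Therefore

$$\dot P\ge-\lambda m/s^2.$$

We have $0\le m\le N$ and $N+D=\int_s^1h\,dx\ge(1-s^2)/2$. Consequently

$$m(1-s^2)\le2m(N+D)\le2NP,\qquad\text{so}\qquad \dot P\ge-\lambda\Big(1+\frac{2N}{s_0^2}\Big)P.$$

With $\psi=\theta x^2/2+(1-\theta)x^3/6$, identity (4) reads $\frac d{dt}\int(1+u)\psi\,dx=N$. Thus $\int_0^\infty N\,dt\le\int_0^1\psi\,dx\le1/6$. As $\lambda/3<4$, we obtain

$$P(t)\ge P(0)\,e^{-4/s_0^2}e^{-\lambda t},\qquad P(0)\ge D(0). \tag{12}$$

Finally, $P\le N+D\le1-s$. The number $P_0=P(0)$ is positive, because $m(0)>0$ if $u_0\not\equiv0$ and $D(0)>0$ otherwise. ∎

If $D_0(0)=0$, then (10) forces $u_{\rm c}\equiv0$. This borderline case is a temperature boundary condition and is covered in Part II.

## IV. State Feedback Control

The first law attains both limits of Theorem 1 for $\theta=0$. We call it the *barrier law*.

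**Theorem 2.** *Let $c>\pi^2$ and $\bar q>0$, and consider (2), (3) with*

$$q(t)=\bar q\Big(1-\frac{u_{\rm c}(t)}{c\,D_0(t)}\Big). \tag{13}$$

*If $D_0(0)>0$, there is a unique solution on $[0,\infty)$. It is admissible, with $D_0>0$, $s<1$, and $q\le\bar q$. Moreover:*

*(a) With $C$ depending only on $c$ and $\bar q$,*

$$\|u\|+1-s(t)\le C\,(\|u_0\|+1-s_0)\,e^{-\pi^2t}. \tag{14}$$

*(b) With $C'$ depending also on the initial state,*

$$\|u\|_{\mathcal H_1}+|q(t)|\le C'e^{-\pi^2t}. \tag{15}$$

*(c) For every $\delta>0$ there is $c_0=c_0(s_0,\delta)$ with the following property. If $c,\bar q\ge c_0$, then every admissible solution $(\tilde u,\tilde s)$ with the same initial state satisfies*

$$\tilde s(t)\le s(t+\delta)\qquad\text{for all }t\ge0. \tag{16}$$

By (c), the closed loop reaches each level below the setpoint at most $\delta$ later than any admissible input does.

The second result attains the limits for every $\theta>0$, with an $\mathcal H_1$-estimate that is uniform in the initial state. We call (17) the *regular law*.

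**Theorem 3.** *Let $\theta\in(0,1]$ and $c>\lambda_\theta$, and consider (2), (3) with*

$$q(t)=\frac1\theta\big(cD_\theta(t)-(1-\theta)u_{\rm c}(t)\big). \tag{17}$$

*If $D_\theta(0)\ge0$, there is a unique solution on $[0,\infty)$. It is admissible, with $B_\theta\ge0$ and $s<1$, and*

$$\|u\|_{\mathcal H_1}+1-s(t)\le C\,(\|u_0\|_{\mathcal H_1}+1-s_0)\,e^{-\lambda_\theta t}, \tag{18}$$

*where $C$ depends only on $c$ and $\theta$.*

For $\theta=1$, (17) is the backstepping law of [1]. For $\theta<1$, (7) shows that its range contains the range of [1], and that these ranges exhaust $\{D_0(0)>0\}$ as $\theta\to0$. No compatibility condition is imposed on $u_0$.

The two theorems are proved together:

- both laws are written as Robin conditions along which $D$ is explicit (Section IV-A);
- the physical constraints are verified (Section IV-B);
- the decay estimates are derived (Section IV-C);
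- the closed loop is compared with an arbitrary competitor (Section IV-D).

### A. The closed-loop system

Write $(D,\lambda)=(D_0,\pi^2)$ for the barrier law and $(D,\lambda)=(D_\theta,\lambda_\theta)$ for the regular law. In both cases

$$q=b-au_{\rm c},\qquad (a,b)=\Big(\frac{\bar q}{cD},\ \bar q\Big)\quad\text{or}\quad\Big(\frac{1-\theta}\theta,\ \frac{cD}\theta\Big), \tag{19}$$

respectively. We work on the maximal interval of existence given by the Appendix. For the barrier law, $D>0$ is part of the definition of that interval. By (6), respectively,

$$D(t)=D(0)\exp\Big(-ct+\frac c{\bar q}\int_0^tq\,dt'\Big)\qquad\text{or}\qquad D(t)=D(0)e^{-ct}. \tag{20}$$

In both cases $a\ge0$ and $0\le b\le(1+a)cD$.

### B. Physical constraints

**Proposition 1.** *The solution is valid, $s_0\le s\le1$, and*

$$0\le D(t)\le\bar De^{-ct},\qquad\bar D=D(0)e^{ct_*}. \tag{21}$$

*Here $t_*=0$ for the regular law, and $t_*=(1+\sqrt{2\bar q})/\bar q$ for the barrier law. For the barrier law, in addition, $q\le\bar q$, $u\le R:=\max\{\max u_0,c/2\}$, and $1/D$ is bounded on bounded time intervals.*

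*Proof.* If $u_{\rm c}<0$, then $q\ge0$ by (19). Lemma 1 with $y=-u$ gives $u\ge0$, and hence $\dot s\ge0$. Since $D\ge0$, definition (5) gives $s\le1$. This settles the regular law.

For the barrier law, $u_{\rm c}\ge0$ gives $q\le\bar q$. As $D\le1/2$, we have $q<0$ whenever $u_{\rm c}>R$. Lemma 1 with $y=u-R$ gives $u\le R$.

Lemma 1 also applies to $y=u-\bar q(1-x)$, and yields $\int y_+dx\le\int_0^{s_0}u_0\,dx$. Now $u\le y_++\min\{u,\bar q\}$ and $\int xu\,dx\le1/2$. Splitting at $x=\eta=(2\bar q)^{-1/2}$ gives

$$\int\min\{u,\bar q\}\,dx\le\eta\bar q+\frac1{2\eta}=\sqrt{2\bar q}.$$

By (6) with $\theta=1$,

$$\int_0^tq\,dt'=s-s_0+\int u\,dx-\int_0^{s_0}u_0\,dx .$$

This quantity therefore lies between $-\int_0^{s_0}u_0\,dx$ and $1+\sqrt{2\bar q}$. Substitution in (20) gives both bounds on $D$. ∎

### C. Stability analysis

*1) The $\mathcal L_2$-estimate.* Let $y=u-c\bar De^{-ct}(1-x)$ and $w=y_+$. By (19) and (21),

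$$y_t=y_{xx}+c^2\bar De^{-ct}(1-x),\qquad y_x(0,t)\ge a\,y(0,t),\qquad y(s,t)\le0.$$

Multiplying by $w$ gives

$$\tfrac12\tfrac d{dt}\|w\|^2\le-\|w_x\|^2-a\,w(0,t)^2+c^2\bar De^{-ct}\|w\|.$$

Apply (9), with parameter $1/(1+a)$, to the zero extension of $w$. The first two terms on the right are at most $-(\lambda-\epsilon(t))\|w\|^2$. Here $\epsilon=0$ for the regular law, and $\epsilon=2\pi^2/a=2\pi^2cD/\bar q$ for the barrier law.

By (21), the time integral of $\epsilon$ is at most a constant $C_1$ that depends only on the gains. Hence

$$\|w\|\le e^{C_1}\Big(\|u_0\|+\frac{c^2\bar D}{c-\lambda}\Big)e^{-\lambda t}.$$

We also have $0\le u\le w+c\bar De^{-ct}$ and $D(0)\le1-s_0$, while (5) gives $1-s\le2(D+\|u\|)$. This proves (14), and its analogue with rate $\lambda_\theta$ for the regular law.

*2) The $\mathcal H_1$-estimate.* We use $\frac d{dt}\|u\|^2=-2\|u_x\|^2+2qu_{\rm c}$, together with the identity

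$$\frac d{dt}\big(\|u_x\|^2+au_{\rm c}^2-2bu_{\rm c}\big)=-2\|u_{xx}\|^2-\dot s^3+\dot a\,u_{\rm c}^2-2\dot b\,u_{\rm c}, \tag{22}$$

which is justified in the Appendix.

For the regular law, $\dot a=0$ and $\dot b=-cb$. The functional $V=\|u_x\|^2+au_{\rm c}^2-2bu_{\rm c}+c\|u\|^2$ therefore satisfies

$$\dot V\le-2cV+2c^2\|u\|^2. \tag{23}$$

Since $0\le u_{\rm c}\le\|u_x\|$, we have $V\ge\frac12\|u_x\|^2-2b^2$ and $V(0)\le(1+a+c)\|u_0\|_{\mathcal H_1}^2$. Integrating (23), with step 1 and $c>\lambda$, gives (18).

For the barrier law put $\ell=1/a=cD/\bar q$. Then $\dot\ell=-cu_{\rm c}/\bar q$ and $\ell q^2=au_{\rm c}^2-2bu_{\rm c}+b^2\ell$. By (22),

$$\frac d{dt}\big(\|u_x\|^2+\ell q^2\big)\le-2\|u_{xx}\|^2+\dot\ell\,q(2\bar q-q).$$

Hence $V=\|u_x\|^2+\ell q^2+c\|u\|^2$ satisfies

$$\dot V\le-2cV+2c^2\|u\|^2+\Big(2c\ell+\frac{cu_{\rm c}}{\bar q}\Big)q^2-2\|u_{xx}\|^2.$$

The coefficient of $q^2$ is at most $(c^2+cR)/\bar q$. Interpolation on $(0,s_0)$ gives $q^2\le\varepsilon\|u_{xx}\|^2+C(\varepsilon,s_0)\|u\|^2$ for every $\varepsilon>0$. Thus $\dot V\le-2cV+C\|u\|^2$, and step 1 gives $\|u\|_{\mathcal H_1}\le C'e^{-\pi^2t}$.

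These bounds and Proposition 1 exclude every blow-up alternative in the Appendix. The solutions are therefore global and admissible, and $s<1$ follows from (11). Theorem 3 is proved.

*3) Decay of the barrier input.* The function $y=u-cD$ satisfies

$$y_t-y_{xx}=cu_{\rm c},\qquad y(0,t)=\ell\,y_x(0,t)=-\ell q,\qquad |y|+cu_{\rm c}\le Ce^{-\pi^2t}.$$

Consider

$$U=Ae^{-\pi^2t}\Big(\ell(t)+x-\frac{x^2}{2\eta}\Big),\qquad 0\le x\le\eta<s_0 .$$

It obeys the same Robin condition at $x=0$. Since $\ell$ and $\dot\ell$ are bounded, a small $\eta$ gives $U_t-U_{xx}\ge Ae^{-\pi^2t}$. For large $A$ we also have $U\ge|y|$ at $t=0$ and at $x=\eta$. The maximum principle gives $|y|\le U$. At $x=0$ this reads $|q|\le Ae^{-\pi^2t}$, which completes (15).

### D. Time optimality

We prove Theorem 2(c). For a valid solution with $s\le1$, define

$$W(x,t)=\int_x^{s(t)}(\xi-x)(1+u(\xi,t))\,d\xi\quad\text{for }x\le s(t),$$

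and $W=0$ for $s(t)\le x\le1$. Then $W>0$ exactly where $x<s(t)$, and

$$W_t=u,\qquad W_t-W_{xx}=-\mathbf 1_{\{x<s(t)\}},\qquad W(0,t)=\tfrac12-D_0(t).$$

Let $\tilde W$ correspond to the competitor, and for $r\ge0$ put $Z_r(x,t)=\tilde W(x,t)-W(x,t+r)$. Then

$$Z_r(x,0)\le0,\qquad Z_r(1,t)=0,\qquad Z_r(0,t)\le D(t+r),$$

where the last bound uses $\tilde D_0\ge0$.

Wherever $Z_r>0$ we have $x<\tilde s(t)$, so $(\partial_t-\partial_x^2)Z_r\le0$ there. This gives a comparison principle. If $z\ge0$ solves the heat equation on $(x_0,1)\times(0,\infty)$ and $Z_r\le z$ on the parabolic boundary, then $Z_r\le z$ inside. To see this, test the difference of the equations with $(Z_r-z)_+$.

*1) The competitor's lead is small.* Put $d=\delta/4$ and $\varepsilon=e^{-cd}$. Take $c\ge9\pi^2/4$, and take $\bar q$ so large that $t_*\le d$. By (21), $D(t+2d)\le\varepsilon D(0)e^{-ct}$. The function

$$z=\varepsilon D(0)\Big(\tfrac32e^{-\pi^2t}\sin\pi x+e^{-9\pi^2t/4}\cos\tfrac{3\pi x}2\Big)$$

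solves the heat equation. It is nonnegative on $[0,1]$, because $\sin\frac{3\pi\xi}2\le\frac32\sin\pi\xi$ for $\xi=1-x\in[0,1]$. Comparison gives

$$Z_{2d}\le\tfrac52\,\varepsilon D(0)e^{-\pi^2t}.$$

*2) A further delay absorbs the lead.* For $\theta=0$, the functional in the proof of Theorem 1 is $m=\int u\,\frac s\pi\sin\frac{\pi x}s\,dx$. By (12),

$$m(t+2d)\ge\big(e^{-4/s_0^2-2\pi^2d}-\varepsilon\big)D(0)e^{-\pi^2t}.$$

Let $G_L$ be the Dirichlet heat kernel of $(0,L)$. Its strict positivity, Hopf's lemma at the endpoints, and compactness give $\kappa=\kappa(s_0,d)>0$ such that

$$G_L(s_0/2,\xi,r)\ge\kappa\,\frac L\pi\sin\frac{\pi\xi}L\qquad\text{for }L\in[s_0,1],\ \xi\in[0,L],\ r\in[d,2d].$$

Since $u\ge0$ and $s$ is nondecreasing, comparison on the fixed interval $(0,s(t'))$ gives $u(s_0/2,t'+r)\ge\kappa\,m(t')$ for $r\in[d,2d]$. Taking $t'=t+2d$ and using $W_t=u$, we get

$$Z_\delta(s_0/2,t)\le Z_{2d}(s_0/2,t)-\kappa d\,m(t+2d).$$

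The right side is nonpositive for all $t$ once $c$ is large in terms of $s_0$ and $\delta$. Comparison with $z=0$ then gives $Z_\delta\le0$ for $x\ge s_0/2$. At $x=s(t+\delta)$ this forces $\tilde W(x,t)=0$, which is (16). Theorem 2 is proved. ∎

**Remark 1** (The unbounded gain is necessary). A controller with $q\ge-Ku_{\rm c}$ for a fixed $K\ge0$ satisfies $B_\theta\ge0$ with $\theta=1/(1+K)$. By Theorem 1 and (7), it misses part of the range $D_0(0)>0$, and its rate is at most $\lambda_\theta<\pi^2$.

**Remark 2** (The dependence of $C'$ on the initial state is necessary). Take $u_0=H(s_0-x)$, and let $H$ increase to the value $H_*$ at which $D_0(0)=0$. Suppose there were admissible solutions with $\|u_x\|\le K$ uniformly in $t$ and $H$. A smooth average of $u$ over $(0,\eta)$ differs from $u_{\rm c}$ by at most $K\eta^{1/2}$, and its time derivative is $O(K\eta^{-3/2})$. The functions $u_{\rm c}$ would thus be equicontinuous. This contradicts $u_{\rm c}(0)\to H_*s_0>0$ and $\int_0^\infty u_{\rm c}\,dt=D_0(0)\to0$.

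## V. State Estimation Design

### A. The estimator

Fix a smooth function $g$ that equals $1$ on $(-\infty,\frac12]$, equals $0$ on $[1,\infty)$, and satisfies $|g^{(n)}|\le K^{n+1}(n!)^{3/2}$ for some $K$. A standard choice is

$$g(r)=\frac{p(1-r)}{p(1-r)+p(r-\frac12)},$$

where $p(r)=e^{-1/r^2}$ for $r>0$ and $p(r)=0$ otherwise. For a window length $\tau>0$ and a function $\gamma$ analytic on $(0,\infty)$, define

$$\varphi(x,r)=\sum_{n=0}^\infty\frac{x^{2n}}{(2n)!}\,\frac{d^n}{dr^n}\big[g(r/\tau)\gamma(r)\big], \tag{24}$$

$$\mathcal I_\tau[\gamma](t)=\int_0^\tau\Big[\varphi(0,r)\,q(t-r)-\varphi_x\big(s(t-r),r\big)\Big]dr. \tag{25}$$

The kernel is computed offline. The integral uses only the input and the interface position on $[t-\tau,t]$.

**Theorem 4.** *For every solution of (2), (3), every $t\ge\tau>0$, and every $\xi\in[0,s(t))$,*

$$u(\xi,t)=\mathcal I_\tau\Big[\frac{e^{-\xi^2/4r}}{\sqrt{\pi r}}\Big](t)-1,\qquad D_1(t)=1-\mathcal I_\tau[1](t),\qquad D_0(t)=\frac12-\mathcal I_\tau\big[2\sqrt{r/\pi}\big](t). \tag{26}$$

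*Suppose that $s$ is replaced in (25) by a measurement $Y$, and that both take values in $[s_0,1]$. Then the errors in $u_{\rm c}$, $D_0$, and $D_1$ are at most $C(\tau,s_0)\int_{t-\tau}^t|Y-s|\,dt'$.*

### B. Proof of exactness

On compact subsets of $(0,\infty)$, the $n$-th derivative in (24) is bounded by $K_1^{n+1}(n!)^{3/2}$. The series and all its differentiated series therefore converge locally uniformly on $\mathbb R\times(0,\infty)$. Hence

$$\varphi_r=\varphi_{xx},\qquad\varphi_x(0,r)=0,\qquad\varphi(\cdot,\tau)=0.$$

The three choices of $\gamma$ in (26) are the values at $x=0$ of

$$\frac{e^{-(x-\xi)^2/4r}+e^{-(x+\xi)^2/4r}}{\sqrt{4\pi r}},\qquad1,\qquad x\operatorname{erf}\frac x{2\sqrt r}+2\sqrt{\frac r\pi}\,e^{-x^2/4r}.$$

Each of these solves the heat equation and is even and entire in $x$. For $r<\tau/2$, (24) is its Taylor series, so it coincides with $\varphi$. As $r\to0$, the three functions tend on $x\ge0$ to the unit mass at $\xi$, to $1$, and to $x$.

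Apply (4) with $\psi(x,t')=\varphi(x,t-t')$, and integrate over $t'\in[t-\tau,t-\varepsilon]$:

$$\int_0^{s(t-\varepsilon)}\big(1+u(x,t-\varepsilon)\big)\varphi(x,\varepsilon)\,dx=\int_\varepsilon^\tau\Big[\varphi(0,r)q(t-r)-\varphi_x(s(t-r),r)\Big]dr.$$

As $\varepsilon\to0$, the left side tends to $1+u(\xi,t)$, to $1-D_1(t)$, or to $\frac12-D_0(t)$. The right side converges absolutely. Indeed, $q\in L^4_{\rm loc}$ and $\varphi(0,r)=O(r^{-1/2})$, while $\varphi_x(s(t-r),r)$ stays bounded because $\xi<s(t)$. This proves (26).

For the three scalar quantities, where $\xi=0$ in the first, $\varphi_{xx}$ is bounded on $[s_0,1]\times(0,\tau]$. The error bound follows from the mean value theorem. ∎

## VI. Output-Feedback Control

Let $\hat u$, $\hat D_1$, and $\hat D_0$ denote the right sides of (26). Put $\hat u_{\rm c}=\hat u(0,\cdot)$ and $\hat D_\theta=\theta\hat D_1+(1-\theta)\hat D_0$. The output-feedback laws are (13) and (17) with these estimates in place of $u_{\rm c}$ and $D_\theta$.

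**Theorem 5.** *Let $\tau>0$ be arbitrary.*

*(a) Use the window length $\min\{t,\tau\}$ at each time $t>0$. Under the hypotheses of Theorem 2 or Theorem 3, the corresponding output-feedback loop has a unique solution. All conclusions of that theorem hold, and $\hat u=u$ for $t>0$.*

*(b) Alternatively, set $q=0$ and $\hat u=0$ for $t<\tau$, and use the fixed window $\tau$ afterwards. For the law $q=c\hat D_1$ with $c>\pi^2/4$, and for every initial state with $D_1(0)\ge0$, there is a unique solution. It is admissible, $q\ge0$, and*

$$\|u-\hat u\|_{\mathcal H_1}+\|u\|_{\mathcal H_1}+1-s(t)\le C(c,\tau)\,(\|u_0\|_{\mathcal H_1}+1-s_0)\,e^{-\pi^2t/4}.$$

*For the barrier law started in the same way, Theorem 2 applies from time $\tau$ on, provided $D_0(0)>\tau\max u_0$.*

*Proof.* Theorem 4 holds along every solution of the plant, whatever the input. A solution therefore satisfies the output-feedback law if and only if it satisfies the state-feedback law. This proves (a), including existence and uniqueness.

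For (b), consider $[0,\tau]$, where $q=0$. Lemma 1 gives $0\le u\le\max u_0$, and (22) with $a=b=0$ shows that $\|u\|_{\mathcal H_1}$ is nonincreasing. By (6), $D_1$ is constant and $D_0(t)\ge D_0(0)-t\max u_0$. In either case of (b), $s\le1$, so the solution exists up to $\tau$.

Moreover, $s(\tau)<1$. This is clear if the relevant $D$ is positive. Otherwise $u_0\not\equiv0$, and $u(\cdot,\tau)\not\equiv0$ by the strong maximum principle, so it follows from (5). From time $\tau$ on the estimates are exact, and Theorem 3 or Theorem 2 applies. ∎

Part (b) removes the hypotheses of [1, Thm. 4] on the initial temperature bound, the initial estimate, and the observer gain. It also restores the full heating-only range of setpoints, and it uses fixed kernels.

**Remark 3** (No waiting period is possible on the full range). The kernels in (a) are unbounded as $t\to0$. However, no controller that ignores the measurement on an interval $[0,\tau]$ can serve all states with $D_0(0)>0$. Suppose one did. Let $u^0$ be its response to $u_0=0$, and let $u$ be its response to the data of Remark 2.

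On $(0,s_0)\times(0,\tau)$, the difference $u-u^0$ solves the heat equation, has zero flux at $x=0$, and is at least $-\max u^0$ at $x=s_0$. By comparison, and since $u^0\ge0$, we get $u_{\rm c}\ge H_*s_0/2$ on a time interval that is independent of $H$ near $H_*$. This contradicts (10).

# Part II: Dirichlet Boundary Actuation

## VII. Boundary Temperature Control

The input is now $u_{\rm c}$, and $q=-u_x(0,t)$ is determined by the solution. We allow finitely many jumps of $u_{\rm c}$, including a mismatch with $u_0(0)$.

Just after a jump at $t_0$, the regularity of Section II is required of $u-j\zeta(x)\operatorname{erf}\big(x/(2\sqrt{t-t_0})\big)$. Here $j$ is a constant and $\zeta$ is a cutoff equal to $1$ near $x=0$. Then $u$ is locally bounded and continuous in $L^2$, and $q\in L^1_{\rm loc}$. Identity (4), Lemma 1, and Theorem 1 extend across the jumps by continuity.

The state feedback is

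$$u_{\rm c}(t)=cD_0(t). \tag{27}$$

For estimation, replace $x^{2n}/(2n)!$ by $x^{2n+1}/(2n+1)!$ in (24), and put

$$\mathcal J_\tau[\gamma](t)=\int_0^\tau\Big[\varphi_x(0,r)\big(1+u_{\rm c}(t-r)\big)-\varphi_x(s(t-r),r)\Big]dr.$$

**Theorem 6.** *Let $c>\pi^2$ and $D_0(0)\ge0$.*

*(a) The law (27) gives a unique solution. It is admissible and satisfies (14) with $C=C(c)$. Estimate (18), with rate $\pi^2$, holds with any $t_0>0$ as initial time, and with $t_0=0$ if $u_0(0)=cD_0(0)$. Property (16) holds for $c\ge c_0(s_0,\delta)$.*

*(b) For every solution, every $t\ge\tau>0$, and every $\xi\in(0,s(t))$,*

$$D_0(t)=\frac12-\mathcal J_\tau[1](t),\qquad u(\xi,t)=\mathcal J_\tau\Big[\frac{\xi e^{-\xi^2/4r}}{2\sqrt\pi\,r^{3/2}}\Big](t)-1.$$

*(c) Fix $\tau>0$. Set $u_{\rm c}=0$ for $t<\tau$ and $u_{\rm c}=c(\frac12-\mathcal J_\tau[1])$ afterwards. This output feedback gives a unique solution. It is admissible, satisfies (14) with $C=C(c,\tau)$, and decays in $\mathcal H_1$ at rate $\pi^2$.*

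*Proof.* (a) By (6), $D_0(t)=D_0(0)e^{-ct}$, so $u_{\rm c}\ge0$. Lemma 1 gives validity, and (5) gives $s\le1$. In step 1 of Section IV-C we now have $w(0,t)=0$. Poincaré's inequality with constant $\pi^2$ replaces (9), and (14) follows.

Identity (22) is replaced by

$$\frac d{dt}\|u_x\|^2=-2\|u_{xx}\|^2-\dot s^3+2q\dot u_{\rm c}.$$

Since $\dot u_{\rm c}=-cu_{\rm c}$, the functional $V=\|u_x\|^2+c\|u\|^2$ satisfies (23) for $t>0$. This gives the $\mathcal H_1$-estimate and global existence. Section IV-D applies with $t_*=0$.

(b) The odd series solves the heat equation and vanishes at $x=0$ and at $r=\tau$. For $r<\tau/2$ it equals $x$ in the first case. In the second it equals $(4\pi r)^{-1/2}\big(e^{-(x-\xi)^2/4r}-e^{-(x+\xi)^2/4r}\big)$. Apply (4) as in Section V-B.

(c) While $u_{\rm c}=0$, the solution is valid, $D_0$ is constant, and $\|u\|$ and $\|u_x\|$ are nonincreasing for $t>0$. As in Theorem 5, $s(\tau)<1$. By (b), part (a) applies from time $\tau$. ∎

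## VIII. Numerical Illustration

The following numbers are evaluations of the formulas above, not simulations. For the zinc strip of [1], $\alpha\approx4.53\times10^{-5}\ {\rm m^2/s}$ and $s_{\rm r}=0.35$ m. The state-feedback estimate of [1] certifies a time constant of about 360 min. The optimal time constants are 18.3 min with heating only, and 4.6 min when cooling is allowed.

For a linear initial profile with $S=\beta(T_0(0)-T_{\rm m})/\alpha$, the thresholds are $s_{\rm E}=s_0(1+S/2)$ and $s_{\rm M}=s_0\sqrt{1+S/3}$. With the 100 K superheat used in [1], $S\approx0.348$. The smallest feasible advance of the interface falls from 17.4% of $s_0$ to 5.6%.

## IX. Conclusion

This paper establishes three facts about setpoint control of the one-phase Stefan problem.

1. Model validity imposes the threshold $s_{\rm M}$ and the maximal rate $\pi^2\alpha/s_{\rm r}^2$. Forbidding cooling changes them to $s_{\rm E}$ and $\pi^2\alpha/(4s_{\rm r}^2)$.
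2. Explicit feedback laws attain these limits. The barrier and temperature laws are also time-optimal up to an arbitrarily small delay.
3. The interface position and the applied input determine the state exactly, so output feedback attains the same limits.

The physical parameters are assumed known. Theorem 4 bounds the effect of measurement noise on the estimator, but closed-loop robustness to noise and to parameter errors is not addressed here.

## Appendix: Well-Posedness and the Energy Identity

**Lemma 2.** *Each of the laws (13) with $D_0(0)>0$, (17), (27), $q=0$, and $u_{\rm c}=0$ has a unique maximal solution. If its lifetime is finite, then $\|u\|_{\mathcal H_1}+s+1/s$, or $1/D_0$ in the case of (13), is unbounded near the final time. The flux laws satisfy (22).*

*Proof.* *1) Reduction to a fixed domain.* For the flux laws, treat $D$ as an independent unknown, with $\dot D=-u_{\rm c}$ for (13) and $\dot D=-cD$ for (17). By (6), it coincides with the functional (5) along any solution with the correct initial value. The coefficients $a,b$ in (19) are smooth functions of $D$, and $q=0$ corresponds to $a=b=0$. Substitute

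$$u(x,t)=e^{ax}v(\xi,\sigma)-bx\Big(1-\frac xs\Big),\qquad\xi=\frac xs,\qquad d\sigma=\frac{dt}{s^2}.$$

The boundary conditions become $v_\xi(0,\sigma)=v(1,\sigma)=0$. Also $u_{\rm c}=v(0,\sigma)$ and $\dot s=-e^{as}v_\xi(1,\sigma)/s-b$. With $X=(s,D)$, the system takes the form

$$v_\sigma=v_{\xi\xi}+F_0(v,X)+v_\xi(1,\sigma)F_1(v,X),\qquad X_\sigma=M_0(v,X)+v_\xi(1,\sigma)M_1(v,X).$$

The maps $F_i$ and $M_i$ take values in $L^2(0,1)$ and $\mathbb R^2$. They are bounded and Lipschitz when $v$ is bounded in $H^1$ and $X$ lies in a compact subset of its domain.

*2) Contraction.* On $[0,\bar\sigma]$ with $\bar\sigma\le1$, include the supremum of the $H^1$-norm in the norm of $\mathbb E$. For $v_\sigma=v_{\xi\xi}+f$, Fourier series give

$$\|v\|_{\mathbb E}\le C\big(\|v(\cdot,0)\|_{H^1}+\|f\|_{L^2L^2}\big),$$

with $C$ independent of $\bar\sigma$. The trace inequality $|v_\xi(1)|^2\le C\|v\|_{H^1}\|v\|_{H^2}$ gives

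$$\|v_\xi(1,\cdot)\|_{L^2(0,\bar\sigma)}\le C\bar\sigma^{1/4}\|v\|_{\mathbb E}.$$

Take $v$ in a ball of $\mathbb E$ and $X$ uniformly near $X(0)$. On this set the nonlinear terms have size and Lipschitz constant $O(\bar\sigma^{1/4})$ in $L^2(0,\bar\sigma;L^2\times\mathbb R^2)$. The contraction principle gives a unique local solution. Its existence time is uniform for $v(\cdot,0)$ bounded in $H^1$ and $X(0)$ in a compact set, which gives the continuation criterion.

*3) Temperature laws.* For (27), use $\dot D=-cD$ and

$$u=v(\xi,\sigma)+cD\Big(1-\frac xs\Big)+j\,\zeta(x)\operatorname{erf}\frac x{2\sqrt t},\qquad j=u_0(0)-cD(0),$$

with $\zeta$ supported in $[0,s_0/2]$. Then $v$ vanishes at both ends and starts in $H^1_0$. The last term contributes a source that is smooth up to $t=0$, because $\zeta'=0$ near $x=0$. After adjoining $t$ to $X$, step 2 applies. The law $u_{\rm c}=0$ is the case $c=0$.

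*4) Energy identity.* Replace $v$ by its Fourier partial sums, keeping $s$, $a$, and $b$ fixed. The resulting functions $u^n$ are smooth in $x$ and satisfy the same boundary conditions as $u$. Integration by parts gives (22) for $u^n$, with

$$-2\int u^n_tu^n_{xx}\,dx-\dot s\,u^n_x(s,t)^2$$

in place of the first two terms on the right. The partial sums converge in $\mathbb E$, their flux traces converge in $L^4$, and $\dot s\in L^2$. The integrated identity therefore passes to the limit. The same argument gives the Dirichlet identity of Section VII away from the jumps. ∎
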